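# Large-time asymptotics of the KP–Burgers equation for data of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behavior of the two-dimensional KP–Burgers equations, of both types, for localized $L^2$ data of any size. The asymptotic formulas hold on the whole plane, in every $L^q$ with $2\le q\le\infty$. For zero-mass data the profile has two transverse scales. The scale $|y|\sim t^{3/2}$ carries a linear wave. The scale $|y|\sim t^{5/4}$ carries a nonlinear wave that records the entire history of $\|u\|_{L^2}^2$. The two cannot cancel. Consequently, for every nonzero localized solution, $\|u(t)\|_{L^2}^2$ is asymptotic to a positive multiple of $t^{-1/2}$, $t^{-3/2}$ or $t^{-7/4}$. The asymptotic formulas also hold for all bounded solutions of the generalized equations, and for large weak solutions of the two-dimensional Khokhlov–Zabolotskaya–Kuznetsov equation, which we construct.

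## 1. Introduction

### 1.1 Previous results

The generalized Kadomtsev–Petviashvili–Burgers equation is
$$u_t+u^pu_x+u_{xxx}+\varepsilon\partial_x^{-1}u_{yy}-\nu u_{xx}=0,\qquad (x,y)\in\mathbb R^2, \tag{1}$$
where $p\in\mathbb N$, $\varepsilon=\pm1$ and $\nu>0$. The KP–Burgers equation itself is the case $p=1$. It is globally well posed in $L^2$ by work of Molinet–Ribaud [9], Kojok [6] and Darwich [3].

The known results on decay rates and profiles concern small, regular data with $\partial_x^{-1}u_0\in L^1$.

* Molinet [8] proved $\|u(t)\|_{L^2}\lesssim t^{-3/4}$. He also proved $\|u(t)\|_{L^\infty}\lesssim t^{-7/4}$ for $p\ge2$, and $\|u(t)\|_{L^\infty}\lesssim t^{-3/2}$ for $p=1$.
* Fukuda and Hirayama [5] showed for $p\ge2$ that the rate $t^{-7/4}$ is optimal, provided that
$$\mathcal M=\int\partial_x^{-1}u_0-\frac1{p+1}\int_0^\infty\!\!\int u^{p+1}\ne0 .$$
* Fukuda [4] recently extended the rate $t^{-7/4}$ and this conditional lower bound to $p=1$. He proved $u=\mathcal M\,\partial_xG+o(t^{-7/4})$ in the region $|y|=o(t^{3/4})$, where $G$ is the fundamental solution recalled below. The behavior outside this region was left open.

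### 1.2 Setting

The substitution $u(t,x,y)=\varepsilon\nu\,U(\nu t,\varepsilon x,\sqrt\nu\,y)$ brings (1) to the form
$$u_t+f(u)_x+\beta u_{xxx}+\partial_x^{-1}u_{yy}=u_{xx}, \tag{2}$$
with $\beta=\varepsilon/\nu$ and $f(u)=(\varepsilon\nu)^{p-1}u^{p+1}/(p+1)$. We study (2) for any $\beta\in\mathbb R$ and any flux satisfying
$$f\in C^2(\mathbb R),\qquad f(0)=f'(0)=0,\qquad |f''|\le K\quad(K\ge1).$$
The main example is $f(u)=u^2/2$. It gives KP–Burgers I for $\beta<0$ and KP–Burgers II for $\beta>0$. For $\beta=0$ it gives the Khokhlov–Zabolotskaya–Kuznetsov (KZK) equation of nonlinear acoustics. Small global solutions of KZK, periodic in $x$, were constructed in [10].

We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\langle g,h\rangle=\int gh$. The space $L^aL^b$ is $L^a$ in time with values in $L^b(\mathbb R^2)$. The Fourier transform in the first variable is $\tilde g(\xi,y)=\int e^{-ix\xi}g\,dx$. The full transform, with the same convention, is $\hat g$.

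Let $\lambda=\xi^2-i\beta\xi^3+i\eta^2/\xi$, and let $S(t)$ be the Fourier multiplier $e^{-t\lambda}$. For an interval $I\subset[0,t]$ put
$$D_I[F](t)=-\int_I\partial_xS(t-s)F(s)\,ds,\qquad D[F](t)=D_{[0,t]}[F](t),$$
where the integral is taken on the Fourier side. Throughout,
$$E(t)=\|u(t)\|^2,\qquad N(t)=\int_{\mathbb R^2}f(u(t))\,dx\,dy .$$
For KP–Burgers and KZK, $N=E/2$.

**Definition.** An *energy solution* is a real, weakly continuous map $u:[0,\infty)\to L^2$ with $u_x\in L^2L^2$ such that
$$u(t)=S(t)u_0+D[f(u)](t)\qquad(t\ge0), \tag{3}$$
and such that
$$E(t)+2\int_s^t\|u_x\|^2\le E(s)\qquad\text{for all }t\ge s \tag{4}$$
holds for $s=0$ and for almost every $s$ larger than some $T_0\geq 0$.

For $p\ge2$, every mild solution of (1) in $C([0,\infty);L^2)\cap L^\infty((0,\infty)\times\mathbb R^2)$ gives an energy solution. Indeed, one cuts off $f$ outside the range of $u$ and applies Lemma 4(b) below. This includes all the solutions studied in [4, 5].

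### 1.3 Results

**Theorem 1.** *For every real $u_0\in L^2(\mathbb R^2)$ there is an energy solution. If $\beta\neq0$, exactly one energy solution lies in $L^4((0,\infty)\times\mathbb R^2)$. Every energy solution has the following properties.*

1. *$\|\partial_x^lu(t)\|\le Ct^{-l/2}\|u(t/2)\|$ for $l=1,2$ and all large $t$.*
2. *$E(t)\to0$ and $\|u(t)-S(t)u_0\|=o(t^{-1/8})$.*
3. *If $\|S(t)u_0\|^2=O(t^{-\gamma})$ with $0<\gamma\le 7/4$, then $E(t)=O(t^{-\gamma})$.*

To describe the profiles, define a real function $\Psi$ and a variable $z$ by
$$\hat\Psi(k)=\Big(\frac{-ik}{4\pi}\Big)^{1/2}e^{-k^2},\qquad z=\frac{x+y^2/(4t)}{\sqrt t},$$
using the principal square root. Then $G=t^{-5/4}\Psi(z)$ is the fundamental solution of the linear equation with $\beta=0$.

Let $X$ be the space of functions $\phi$ such that $y\mapsto\|\phi(\cdot,y)\|_{L^1(\mathbb R)}$ belongs to $L^1\cap L^2$. For $\phi\in X$ put $m(y)=\int\phi(x,y)\,dx$. The profiles are
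$$V_j(z,Y)=\int_{\mathbb R}\Psi^{(j)}\Big(z-\frac{Yy'}2\Big)m(y')\,dy',\qquad 
W(z,Y)=-\int_0^\infty\Psi'\Big(z+\frac{sY^2}4\Big)N(s)\,ds .$$

**Theorem 2.** *Let $u$ be an energy solution with $u_0=\partial_x^j\phi\in L^2$, where $\phi\in X$ and $j\in\{0,1,2\}$. Let $2\le q\le\infty$.*

*(a) If $j=0$, then*
$$\big\|u(t)-t^{-5/4}V_0(z,y/t^{3/2})\big\|_q=o\big(t^{-\frac54+\frac2q}\big).$$

*(b) If $j=1$, then $N\in L^1(0,\infty)$ and*
$$\big\|u(t)-t^{-7/4}\big[V_1(z,y/t^{3/2})+W(z,y/t^{5/4})\big]\big\|_q=o\big(t^{-\frac74+\frac2q}\big).$$
*Moreover,*
$$\lim_{t\to\infty}t^{7/4}\|u(t)\|_\infty=\Lambda:=\max\big\{\|V_1\|_\infty,\ \|V_1(\cdot,0)+W\|_\infty\big\}\ \ge\ \tfrac12\|\Psi'\|_\infty\Big|\int_0^\infty N\Big|, \tag{5}$$
*and $\Lambda=0$ if and only if $m\equiv0$ and $N\equiv0$.*

*(c) If $j=2$, then $N\in L^1(0,\infty)$ and*
$$\big\|u(t)-t^{-7/4}W(z,y/t^{5/4})\big\|_q=o\big(t^{-\frac74(1-\frac1q)}\big).$$

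**Theorem 3 (trichotomy).** *Let $f(u)=u^2/2$. Let $u$ be an energy solution with $0\ne u_0\in L^2$ and $(1+x^2)u_0\in X$. Put $m_0(y)=\int u_0\,dx$ and $m_1(y)=-\int xu_0\,dx$. Exactly one of the following cases occurs. All the constants are finite and strictly positive, and $V_j$ is formed with $m=m_j$.*

*(i) $m_0\not\equiv0$. Then*
$$E(t)\sim\frac{\|m_0\|^2}{\sqrt{8\pi}}\,t^{-1/2},\qquad \|u(t)\|_\infty\sim\|V_0\|_\infty\,t^{-5/4}.$$

*(ii) $m_0\equiv0$ and $m_1\not\equiv0$. Then*
$$E(t)\sim\frac{\|m_1\|^2}{4\sqrt{8\pi}}\,t^{-3/2},\qquad \|u(t)\|_\infty\sim\Lambda\,t^{-7/4}.$$

*(iii) $m_0\equiv m_1\equiv0$. Then*
$$E(t)\sim\frac{\Gamma(7/4)}{2^{25/4}\pi^{3/2}}\Big(\int_0^\infty\!\!\int_0^\infty\frac{E(s)E(s')}{|s-s'|^{1/2}}\,ds\,ds'\Big)t^{-7/4},\qquad 
\|u(t)\|_\infty\sim\frac{\|\Psi'\|_\infty}2\Big(\int_0^\infty E\Big)t^{-7/4}.$$

The same proof gives the trichotomy, with $2N$ in place of $E$ inside the integrals, for bounded solutions of (1) with any odd $p$.

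### 1.4 What is new

* **Large, rough data.** No smallness, differentiability or zero-mass condition is required of $u_0$.
* **The profile on the whole plane.** For $|y|=o(t^{5/4})$, Theorem 2(b) reduces to Fukuda's formula $u\approx\mathcal M\partial_xG$. That formula fails at $|y|\sim t^{5/4}$ unless $N\equiv0$. The function $W$ determines $N$, by (16) below. For KP–Burgers the far field therefore determines the whole energy history.
* **Unconditional lower bounds.** The hypothesis $\mathcal M\ne0$ is unnecessary for every odd $p$. No nonzero localized solution of KP–Burgers decays faster than $t^{-7/4}$ in $L^\infty$, or faster than $t^{-7/8}$ in $L^2$. The exponent $7/8$ is purely nonlinear: it occurs even when $S(t)u_0$ decays exponentially. Proposition 10 shows that localization cannot be dropped.

We do not claim that large solutions of (1) with $p\ge2$ stay bounded, nor that energy solutions of KZK are unique.

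The method uses the Schrödinger smoothing in $y$ at each fixed frequency $\xi$ as a substitute for the missing dissipation in $y$. This lets us adapt two arguments from Navier–Stokes theory: Leray's eventual regularity [7], and the Fourier splitting of Schonbek [12] and Wiegner [14]. The term $W$ is a rigorous, fully nonlinear, two-dimensional counterpart of the "parametric array" that Westervelt [13] and Berktay [1] found by formal perturbation theory in acoustics.

## 2. Linear estimates

For fixed $\xi\neq0$, $S(t)$ acts on $\tilde g(\xi,\cdot)$ as $e^{-t\xi^2+i\beta t\xi^3}e^{i(t/\xi)\partial_y^2}$. Hence
$$\widetilde{S(t)g}(\xi,y)=\Big(\frac{-i\xi}{4\pi t}\Big)^{1/2}e^{-t\xi^2+i\beta t\xi^3}\int e^{i\xi(y-y')^2/(4t)}\,\tilde g(\xi,y')\,dy'. \tag{6}$$
The one-dimensional Strichartz estimate $\|e^{it\partial_y^2}h\|_{L^4_tL^\infty_y}\le C\|h\|_{L^2}$ (see [2, Theorem 2.3.3]) rescales to
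$$\|e^{i(t/\xi)\partial_y^2}h\|_{L^4_tL^\infty_y}\le C|\xi|^{1/4}\|h\|_{L^2_y}. \tag{7}$$

Let $P_\rho$ be the Fourier projection onto $|\xi|\le\rho$. For functions on $(0,\infty)\times\mathbb R^2$ put
$$\|w\|_*=\|w\|_{L^2L^\infty}+\|w_x\|_{L^1L^\infty},\qquad 
\|w\|_{\mathcal E}^2=\sup_{t\ge0}\Big(\|w(t)\|^2+\int_0^t\|w_x\|^2\Big).$$

**Lemma 4.** *The following hold with constants independent of $\beta$.*

*(a) $\|S(\cdot)g\|_*\le C_0\|g\|^{3/4}\|g_x\|^{1/4}$.*

*(b) Let $g\in L^2$ and $F\in L^2L^2$ be real, and let $w=S(\cdot)g+D[F]$. Then $w$ is continuous in $L^2$, $\|w\|_{\mathcal E}^2\le\|g\|^2+\|F\|^2_{L^2L^2}$, and*
$$\|w(t)\|^2+2\int_s^t\|w_x\|^2=\|w(s)\|^2+2\int_s^t\langle F,w_x\rangle .$$

*(c) For $l=0,1$ and almost every $\xi$,*
$$\|\widetilde{D_I[F]}(t,\xi,\cdot)\|_{L^2_y}\le C|\xi|^{\frac54-l}\,\Big\|e^{-(t-s)\xi^2}\|\partial_x^lF(s)\|_1\Big\|_{L^{4/3}_s(I)}.$$
*In particular, $\|P_\rho D_I[F](t)\|\le C\rho^{7/4}\|F\|_{L^{4/3}(I;L^1)}$.*

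*(d) $\|\partial_xS(\tau)g\|_\infty\le C\min\{\tau^{-7/4}\|g\|_1,\ \tau^{-3/4}\|g_{xx}\|_1\}$.*

*Proof.* (a) We have $\|e^{-t\xi^2}\|_{L^4_t}=c|\xi|^{-1/2}$ and $\|\xi e^{-t\xi^2}\|_{L^{4/3}_t}=c'|\xi|^{-1/2}$. Fourier inversion in $x$, the inequalities of Minkowski and Hölder, and (7) give
$$\|S(\cdot)g\|_*\le C\int|\xi|^{-1/4}\|\tilde g(\xi,\cdot)\|_{L^2_y}\,d\xi\le C\big(\rho^{1/4}\|g\|+\rho^{-3/4}\|g_x\|\big)$$
for every $\rho>0$. Take $\rho=\|g_x\|/\|g\|$.

(b) At almost every frequency,
$$\partial_t|\hat w|^2+2\xi^2|\hat w|^2=2\operatorname{Re}\big(\hat F\,\overline{i\xi\hat w}\big)\le|\hat F|^2+\xi^2|\hat w|^2. \tag{8}$$
Integrate in time and frequency. Continuity follows by dominated convergence.

(c) Apply the dual of (7), together with $\|\tilde F(s,\xi,\cdot)\|_{L^1_y}\le|\xi|^{-l}\|\partial_x^lF(s)\|_1$.

(d) By (6), the left side is at most $C\tau^{-1/2}\|\partial_x^lg\|_1\int|\xi|^{3/2-l}e^{-\tau\xi^2}d\xi$ for $l=0$ and $l=2$. ∎

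By the semigroup property, (3) can be restarted at any time. Also, $\langle f(u),u_x\rangle=0$ whenever $u,u_x,f(u)\in L^2$. So Lemma 4(b) shows that a solution of (3) satisfies (4) with equality on every time interval on which $f(u)\in L^2L^2$.

## 3. Eventual regularity

**Lemma 5.** *There is $\delta=\delta(K)>0$ with the following property. Let $g$ be real, with $g,g_x\in L^2$ and $\|g\|^3\|g_x\|\le\delta$. Then (3) has a solution $v\in C([0,\infty);L^2)$ with datum $g$ that satisfies the energy equality and*
$$\|v\|_*\le r:=\frac1{8K},\qquad \|\partial_x^lv\|_{\mathcal E}\le2\|\partial_x^lg\|\quad(l=0,1,2). \tag{9}$$
*The bound with $l=2$ is omitted if $g_{xx}\notin L^2$.*

*Proof.* Let $B$ be the set of real $v\in C([0,\infty);L^2)$ satisfying (9). By lower semicontinuity of the norms, $B$ is complete in the metric of $L^\infty L^2$. Put $\Phi v=S(\cdot)g+D[f(v)]$.

Integration by parts in $x$ gives $\|v_x^2\|\le3\|v\|_\infty\|v_{xx}\|$. Therefore
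$$\|\partial_x^lf(v)\|\le4K\|v\|_\infty\|\partial_x^lv\|\qquad(l=0,1,2).$$
For $v\in B$ it follows that $\|\partial_x^lf(v)\|_{L^2L^2}\le\|\partial_x^lg\|$. Lemma 4(b) then gives $\|\partial_x^l\Phi v\|_{\mathcal E}\le\sqrt2\|\partial_x^lg\|$.

By Lemma 4(a) and the inequalities of Minkowski and Hölder,
$$\begin{aligned}\|\Phi v\|_*&\le C_0\delta^{1/4}+C_0\int_0^\infty\|f(v)_x\|^{3/4}\|f(v)_{xx}\|^{1/4}ds\\
&\le C_0\delta^{1/4}+4KrC_0\|v_x\|_{L^2L^2}^{3/4}\|v_{xx}\|_{L^2L^2}^{1/4}\le2C_0\delta^{1/4}.\end{aligned}$$
So $\Phi B\subset B$ if $2C_0\delta^{1/4}\le r$. Finally, for $v,w\in B$,
$$\|\Phi v-\Phi w\|_{L^\infty L^2}\le\|f(v)-f(w)\|_{L^2L^2}\le2Kr\|v-w\|_{L^\infty L^2},$$
and $2Kr=1/4$. The fixed point satisfies the energy equality because $f(v)\in L^2L^2$. ∎

**Lemma 6.** *Let $g$ and $v$ be as in Lemma 5. If $u$ solves (3) with datum $g$ and satisfies (4) for $s=0$, then $u=v$.*

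*Proof.* At almost every frequency, (3) gives
$$\partial_t(\hat u\,\overline{\hat v})+2\xi^2\hat u\,\overline{\hat v}=\widehat{f(u)}\ \overline{i\xi\hat v}+i\xi\hat u\ \overline{\widehat{f(v)}} .$$
Multiply by $e^{-h(\xi^2+\eta^2)}$, integrate, and let $h\downarrow0$. In the first term on the right we use $f(u)\in L^\infty L^1$, $v_x\in L^1L^\infty$, and the strong continuity of $e^{h\Delta}$ on $L^1$. The other terms are $L^2$ pairings. We obtain
$$\langle u(t),v(t)\rangle+2\int_0^t\langle u_x,v_x\rangle=\|g\|^2+\int_0^t\big(\langle f(u),v_x\rangle+\langle f(v),u_x\rangle\big).$$
Since $\langle f(v),v_x\rangle=0$, integration by parts shows that the last integrand equals
$$\langle f(u)-f(v)-f'(v)(u-v),\,v_x\rangle .$$
Add the energy relations for $u$ and $v$, and subtract twice the identity above. This gives
$$\|u(t)-v(t)\|^2\le K\int_0^t\|v_x\|_\infty\|u-v\|^2ds .$$
Gronwall's lemma concludes the proof. ∎

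**Proposition 7.** *Let $u$ be an energy solution and put $T_*=T_0+1+4\delta^{-2}\|u_0\|^8$. Then the energy equality holds on $[T_*,\infty)$, and $\|u\|_{L^2(T_*,\infty;L^\infty)}\le r$. For $t\ge2T_*$ and $l=0,1,2$,*
$$\|\partial_x^lu(t)\|^2\le Ct^{-l}E(t/2),\qquad\|\partial_x^lf(u(t))\|_1\le Ct^{-l/2}E(t/2). \tag{10}$$

*Proof.* Since $\int_0^\infty\|u_x\|^2\le\|u_0\|^2/2$, there is $s\in(T_0,T_*)$ for which (4) holds and $\|u_x(s)\|^2\le\|u_0\|^2/(T_*-T_0)$. Then $\|u(s)\|^3\|u_x(s)\|\le\delta/2$. By Lemma 6, from time $s$ on, $u$ is the solution given by Lemma 5. This proves the first two assertions.

It also gives $\|u(t)\|^3\|u_x(t)\|\le\delta$ for all $t\ge s$. Hence Lemmas 5 and 6 apply from every initial time in $[T_*,\infty)$.

Let $t\ge2T_*$. Choose $t_1\in(t/2,3t/4)$ with $\|u_x(t_1)\|^2\le2E(t/2)/t$. By (9), started at $t_1$,
$$\|u_x(t)\|^2+\int_{t_1}^t\|u_{xx}\|^2\le8E(t/2)/t .$$
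Choose $t_2\in(3t/4,t)$ with $\|u_{xx}(t_2)\|^2\le32E(t/2)/t^2$, and apply (9) from $t_2$. This proves the first bound in (10). The second follows from the chain rule and the Cauchy–Schwarz inequality. ∎

This proves Theorem 1(1).

## 4. Existence

### 4.1 The case $\beta\ne0$

For $f=u^2/2$, global existence is known [3, 6, 9]. We give a short proof for general $f$. In this subsection $L^a$ denotes a space-time norm, and constants may depend on $\beta$.

The free KP group maps $L^1(\mathbb R^2)$ to $L^\infty(\mathbb R^2)$ with norm $O(|t|^{-1})$ (Saut [11]). The operator $S(t)$ is this group composed with $e^{t\partial_x^2}$. By interpolation, $\|S(t)g\|_4\le Ct^{-1/2}\|g\|_{4/3}$.

Let $w(t)=\int_0^tS(t-s)H(s)\,ds$. The Hardy–Littlewood–Sobolev inequality gives $\|w\|_{L^4}\le C\|H\|_{L^{4/3}}$. For test functions $H$ it follows that
$$\|w(t)\|^2+2\int_0^t\|w_x\|^2=2\int_0^t\langle H,w\rangle\le C\|H\|^2_{L^{4/3}}.$$
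The same estimates hold for $S(t)^*$, which is conjugate to $S(t)$ by $x\mapsto-x$. Duality now yields
$$\|S(\cdot)g+D[F]\|_{L^4}\le C\big(\|g\|+\|F\|_{L^2}\big). \tag{11}$$

We have $\|f(u)-f(v)\|_{L^2}\le K(\|u\|_{L^4}+\|v\|_{L^4})\|u-v\|_{L^4}$. By (11) and contraction, (3) has a unique $L^4$ solution on a time interval so short that $S(\cdot)u_0$ is small in $L^4$. By Lemma 4(b), this solution is continuous in $L^2$ and satisfies the energy equality.

On any compact interval $I$ of existence, taking $H=-f'(u)u_x$ gives
$$\|u\|_{L^4(I\times\mathbb R^2)}\le C\|u_0\|+CK\|u_x\|_{L^2(I\times\mathbb R^2)}\|u\|_{L^4(I\times\mathbb R^2)} .$$
Since $\int\|u_x\|^2dt\le\|u_0\|^2/2$, the maximal interval splits into finitely many pieces on which $CK\|u_x\|_{L^2}\le1/2$. Hence $u\in L^4$ on the whole maximal interval. If that interval were bounded, Lemma 4(b) would give an $L^2$ limit at its endpoint, and the solution would extend. So it is global.

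### 4.2 The case $\beta=0$

Let $u_n$ be the solution just constructed with $\beta=1/n$, and let $S_n$ be the corresponding semigroup. Put $M=\|u_0\|$. We claim that $\{u_n\}$ is precompact in $L^2((0,T)\times\Omega)$ for every $T<\infty$ and every bounded $\Omega$.

By (4), $\|(1-P_R)u_n\|_{L^2L^2}\le M/R$. By Lemma 4(c),
$$\|P_Ru_n(t)-S_n(t-s)P_Ru_n(s)\|\le CKM^2R^{7/4}h^{3/4}\qquad(0\le t-s\le h).$$
Choose $R$ large, then $h$ small, and divide $(0,T)$ into intervals of length $h$. It remains to show that the family $\{S_n(\cdot)P_Rg:\ \|g\|\le M,\ n\ge1\}$ is precompact in $L^2((0,h)\times\Omega)$.

Write $P_Rg=g_1+g_2+g_3$, with Fourier supports in
$$\{|\eta|>L\},\qquad\{|\eta|\le L,\ |\xi|<\rho\},\qquad\{|\eta|\le L,\ \rho\le|\xi|\le R\}.$$

* For $g_1$, use Plancherel's theorem in $x$ and $t$, with the substitution $\sigma=\eta^2/\xi$ on each half-line $\pm\eta>L$. This gives $\sup_y\|S_n(t)g_1\|_{L^2_{t,x}}^2\le CM^2R/L$.
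* For $g_2$, we have $\|S_n(t)g_2\|_\infty\le CM(\rho L)^{1/2}$.
* The functions $S_n(t)g_3$ are uniformly bounded in $C^1_{t,x,y}$.

Take $L$ large and then $\rho$ small. The Arzelà–Ascoli theorem proves the claim.

Along a subsequence, $u_n\to u$ locally in $L^2$. Then $f(u_n)\to f(u)$ locally in $L^1$, and $f(u_n)$ is bounded in $L^\infty L^1$. If $\hat\psi\in C_c^\infty(\{\xi\ne0\})$, then $S_n(\tau)^*\psi\to S(\tau)^*\psi$ in the Schwartz class, locally uniformly in $\tau$. So for every $t$ we may pass to the limit in
$$\langle u_n(t),\psi\rangle=\langle u_0,S_n(t)^*\psi\rangle+\int_0^t\langle f(u_n),\partial_xS_n(t-s)^*\psi\rangle\,ds .$$
After modification on a null set of times, $u$ is therefore weakly continuous and solves (3), and $u_n(t)\rightharpoonup u(t)$ for all $t$. Lower semicontinuity gives (4) for $s=0$.

Proposition 7 applies to $u_n$ with $T_0=0$, and neither $T_*$ nor $r$ depends on $n$. By Fatou's lemma, $u\in L^2(T_*,\infty;L^\infty)$. Hence $f(u)\in L^2(T_*,\infty;L^2)$, and the energy equality holds on $[T_*,\infty)$. Thus $u$ is an energy solution.

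## 5. Decay

Let $u$ be any energy solution. Write $D_I=D_I[f(u)]$ and $D=D[f(u)]$. Note that $\|f(u(s))\|_1\le KE(s)$.

For $t\ge T_*$ we have $E'=-2\|u_x\|^2$. Take $\rho=t^{-1/2}$, so that $t\|u_x\|^2\ge E-\|P_\rho u\|^2$. By Lemma 4(c),
$$(t^2E)'\le2t\|P_\rho u(t)\|^2\le4t\|S(t)u_0\|^2+Ct^{-3/4}\|E\|^2_{L^{4/3}(0,t)}.$$
Integration gives
$$E(t)\le Ct^{-2}+4t^{-2}\int_0^ts\|S(s)u_0\|^2ds+Ct^{-7/4}\|E\|^2_{L^{4/3}(0,t)}. \tag{12}$$
Since $E$ is bounded and $\|S(t)u_0\|\to0$, it follows that $E(t)\to0$.

Now suppose $\|S(t)u_0\|^2=O(t^{-\gamma})$ with $\gamma\le7/4$. If $E=O(t^{-\sigma})$, then (12) gives
$$E=O\big(t^{-\min(\gamma,\,2\sigma+1/4)}\big)\ \text{ if }0\le\sigma<\tfrac34,\qquad E=O(t^{-\gamma})\ \text{ if }\sigma>\tfrac34 .$$
Apply this successively with $\sigma=0,\frac14,\frac12,\frac54$, stopping when the exponent $\gamma$ is reached. This proves Theorem 1(3).

Next we estimate the Duhamel term. For any $F$, Lemma 4(c) with $l=0$ and Lemma 4(d) give
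$$\|D_{[0,t/2]}[F](t)\|\le Ct^{-7/8}\|F\|_{L^{4/3}(0,t;L^1)},\qquad\|D_{[0,t/2]}[F](t)\|_\infty\le Ct^{-7/4}\|F\|_{L^1(0,t;L^1)}. \tag{13}$$
On $[t/2,t]$, with $t\ge4T_*$, we combine (10) with Lemma 4(c) for $l=1$ and with the second bound in Lemma 4(d):
$$\begin{aligned}\|D_{[t/2,t]}(t)\|&\le Ct^{-1/2}E(t/4)\,\big\||\xi|^{1/4}\min(t,\xi^{-2})^{3/4}\big\|_{L^2_\xi}\le Ct^{-1/8}E(t/4),\\
\|D_{[t/2,t]}(t)\|_\infty&\le Ct^{-1}E(t/4)\int_{t/2}^t(t-s)^{-3/4}ds\le Ct^{-3/4}E(t/4).\end{aligned} \tag{14}$$
Since $E\to0$, (13) and (14) give $\|D(t)\|=o(t^{-1/8})$. This completes the proof of Theorem 1. ∎

## 6. The profiles

For $\mu>0$ define the rescaling
$$(\mathcal R^\mu_tg)(z,Y)=g\Big(\sqrt t\,z-\frac{y^2}{4t},\ y\Big),\qquad y=t^\mu Y .$$
Then $\|g\|_q=t^{(\mu+1/2)/q}\|\mathcal R_t^\mu g\|_q$. The Fourier transform in $z$ is
$$\widetilde{\mathcal R^\mu_tg}(k,Y)=t^{-1/2}e^{-i\xi y^2/(4t)}\,\tilde g(\xi,y),\qquad\xi=k/\sqrt t . \tag{15}$$
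Convergence of these transforms in $L^1_kL^\infty_Y$ and in $L^2_{k,Y}$ implies convergence of the functions in $L^\infty$ and in $L^2$, respectively.

### 6.1 The linear wave

**Lemma 8.** *If $\phi\in X$ and $j\ge0$, then $t^{5/4+j/2}\,\mathcal R^{3/2}_t\partial_x^jS(t)\phi\to V_j$ in $L^2\cap L^\infty$. Moreover,*
$$\|V_j\|^2=\frac{\|m\|^2}{2\pi}\int k^{2j}e^{-2k^2}dk .$$

*Proof.* By (6) and (15), the transform of the rescaled function is
$$(ik)^j\hat\Psi(k)\int e^{-ikYy'/2}h_{t,k}(y')\,dy',\qquad h_{t,k}(y')=e^{i\beta k^3/\sqrt t+iky'^2/(4t^{3/2})}\,\tilde\phi(k/\sqrt t,y').$$
The transform of $V_j$ is the same expression with $m$ in place of $h_{t,k}$.

We have $|h_{t,k}(y')|\le\|\phi(\cdot,y')\|_{L^1}$, and $h_{t,k}\to m$ almost everywhere. So for each $k$, $h_{t,k}\to m$ in $L^1\cap L^2$, with bounds uniform in $t$ and $k$.

The function $Y\mapsto\int e^{-ikYy'/2}h(y')\,dy'$ has supremum at most $\|h\|_{L^1}$, and its $L^2$ norm equals $(4\pi/|k|)^{1/2}\|h\|_{L^2}$. Dominated convergence in $k$ proves the convergence. Plancherel's theorem gives the formula for $\|V_j\|$. ∎

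In particular, under the hypotheses of Theorem 2, $\|S(t)u_0\|^2=O(t^{-1/2-j})$. By Theorem 1(3), $E=O(t^{-1/2})$ if $j=0$, and $E=O(t^{-3/2})$ if $j\ge1$.

### 6.2 The nonlinear wave

Let $Z=L^1L^1\cap L^{4/3}L^1$, with time ranging over $(0,\infty)$. For real $F\in Z$, put $N_F(s)=\int F(s)\,dx\,dy$, and define $W_F$ as $W$ with $N_F$ in place of $N$. Then
$$\widetilde{W_F}(k,Y)=-ik\hat\Psi(k)\,\mathcal N(kY^2/4),\qquad\mathcal N(\sigma)=\int_0^\infty e^{is\sigma}N_F(s)\,ds. \tag{16}$$
The Fourier transform of $|\sigma|^{-1/2}$ is $\sqrt{2\pi}\,|s|^{-1/2}$. Hence
$$\int|\mathcal N(kY^2/4)|^2dY=|k|^{-1/2}\int\frac{|\mathcal N(\sigma)|^2}{|\sigma|^{1/2}}\,d\sigma=\sqrt{\frac{2\pi}{|k|}}\iint\frac{N_F(s)N_F(s')}{|s-s'|^{1/2}}\,ds\,ds' .$$
Since $\int|k|^{5/2}e^{-2k^2}dk=2^{-7/4}\Gamma(7/4)$, Plancherel's theorem gives
$$\|W_F\|^2=\frac{\Gamma(7/4)}{2^{17/4}\pi^{3/2}}\iint\frac{N_F(s)N_F(s')}{|s-s'|^{1/2}}\,ds\,ds'. \tag{17}$$
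By the Hardy–Littlewood–Sobolev inequality, $\|W_F\|\le C\|F\|_Z$. Clearly also $\|W_F\|_\infty\le C\|F\|_Z$.

**Lemma 9.** *For real $F\in Z$, $\ t^{7/4}\,\mathcal R_t^{5/4}D_{[0,t/2]}[F](t)\to W_F$ in $L^2\cap L^\infty$.*

*Proof.* By (13), the left side is bounded in $L^2\cap L^\infty$ by $C\|F\|_Z$, uniformly in $t$. By density we may therefore assume $F\in C_c^\infty((0,\infty)\times\mathbb R^2)$. Suppose $F$ is supported in $\{s\le R,\ |y|\le R\}$ with $R\ge1$, and let $t\ge2R$.

By (6) and (15), the transform of the left side is
$$J_t(k,Y)=-ik\hat\Psi(k)\iint e^{i\theta}A\,dy'\,ds,$$
where, with $y=t^{5/4}Y$,
$$\theta=\frac k{4\sqrt t}\Big(\frac{(y-y')^2}{t-s}-\frac{y^2}t\Big),\qquad 
A=\Big(1-\frac st\Big)^{-1/2}e^{sk^2/t+i\beta(t-s)k^3t^{-3/2}}\,\tilde F(s,k/\sqrt t,y').$$

Fix $k$ and let $t\to\infty$. Then $A\to\tilde F(s,0,y')$ and $\theta\to ksY^2/4$, uniformly for $(s,y')$ in the support and for bounded $Y$. Hence $J_t(k,\cdot)\to\widetilde{W_F}(k,\cdot)$ locally uniformly.

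To control large $Y$, note first that $|A|+|\partial_sA|\le C(1+|k|)^3e^{k^2/2}$. If $|Y|\ge1$, then $|y-y'|\ge|y|/2$, so
$$|\partial_s\theta|=\frac{|k|(y-y')^2}{4\sqrt t\,(t-s)^2}\ge\frac{|k|Y^2}{16},\qquad\Big|\partial_s\frac1{\partial_s\theta}\Big|=\frac2{(t-s)|\partial_s\theta|}.$$
One integration by parts in $s$ therefore gains a factor $C/(|k|Y^2)$. Together with the trivial bound for $|Y|\le1$, this gives
$$|J_t(k,Y)|\le C|k|^{1/2}(1+|k|)^4e^{-k^2/2}(1+Y^2)^{-1}.$$
So $J_t(k,\cdot)$ converges in $L^\infty_Y\cap L^2_Y$ for each $k$. Dominated convergence in $k$ finishes the proof. ∎

### 6.3 Proof of Theorem 2(b) and (c)

Here $E=O(t^{-3/2})$, so $f(u)\in Z$. By (14), $D_{[t/2,t]}(t)$ is $O(t^{-13/8})$ in $L^2$ and $O(t^{-9/4})$ in $L^\infty$. Lemma 9 and interpolation now give
$$\|D(t)-t^{-7/4}W(z,y/t^{5/4})\|_q=o\big(t^{-\frac74+\frac7{4q}}\big).$$
For $j=1$, adding Lemma 8 gives the expansion in (b). For $j=2$, Lemma 8 gives $\|S(t)u_0\|_q=O(t^{-9/4+2/q})$. This is $o(t^{-7/4+7/(4q)})$, which proves (c).

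It remains to prove (5). By the expansion in (b),
$$t^{7/4}\|u(t)\|_\infty=\sup_{z,Y}\big|V_1(z,t^{-1/4}Y)+W(z,Y)\big|+o(1).$$
The map $Y\mapsto V_1(\cdot,Y)$ is continuous into $L^\infty(\mathbb R)$. By (16) and the Riemann–Lebesgue lemma, $\|W(\cdot,Y)\|_\infty\to0$ as $|Y|\to\infty$. Hence the supremum over $|Y|\le t^{1/8}$ tends to $\|V_1(\cdot,0)+W\|_\infty$, and the supremum over $|Y|\ge t^{1/8}$ tends to $\|V_1\|_\infty$. So the limit is $\Lambda$.

The triangle inequality gives
$$2\Lambda\ge\|W\|_\infty\ge\|W(\cdot,0)\|_\infty=\|\Psi'\|_\infty\Big|\int_0^\infty N\Big| .$$
Finally, $\Lambda=0$ exactly when $V_1=W=0$. By Lemma 8 and (16), this means $m\equiv0$ and $N\equiv0$. ∎

**Remark.** For $q=\infty$, the proof of (b) uses only $\phi\in L^1$ and $\|S(t)u_0\|^2=O(t^{-\gamma})$ for some $\gamma>1$. If $\phi\in L^1\cap H^1$, splitting at $|\eta|=t^{1/6}$ gives $\gamma=4/3$. So the uniform expansion and (5) apply to all the data considered in [4, 5].

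### 6.4 Proof of Theorem 2(a)

Now $E(s)\le Cs^{-1/2}$. By (13) and (14), $\|D(t)\|=O(t^{-5/8})$. Together with Lemma 8, this proves (a) for $q=2$.

By interpolation, it remains to show $\|D(t)\|_\infty=o(t^{-5/4})$. The bounds (13) and (14) give only $O(t^{-5/4})$. The gain comes from geometry: the source and the kernel concentrate on parabolas of opposite curvature.

For $0<\alpha<1$, put $s=\alpha t$, $\tau=t-s$, and
$$H_t(\alpha)=t^{9/4}\|\partial_xS(\tau)f(u(s))\|_\infty .$$
Then $t^{5/4}\|D(t)\|_\infty\le\int_0^1H_t(\alpha)\,d\alpha$. For $t\ge4T_*$, Lemma 4(d) and (10) give $H_t(\alpha)\le C\alpha^{-1/2}(1-\alpha)^{-3/4}$. By dominated convergence, it suffices to prove $H_t(\alpha)\to0$ for each fixed $\alpha$.

By (6), the kernel of $\partial_xS(\tau)$ is
$$\tau^{-7/4}\psi_\tau\Big(\frac{x+y^2/(4\tau)}{\sqrt\tau}\Big),\qquad\hat\psi_\tau(k)=ik\hat\Psi(k)e^{i\beta k^3/\sqrt\tau}.$$
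For $\tau\ge1$ the functions $\hat\psi_\tau$ are bounded in $W^{2,1}(\mathbb R)$. Hence $|\psi_\tau(\zeta)|\le C(1+\zeta^2)^{-1}$.

Fix $\kappa>0$. Approximate $V_0$ in $L^2$, within $\kappa$, by a bounded function with compact support. The case $q=2$ then shows that, for large $s$,
$$|f(u(s))|\le C_\kappa s^{-5/2}\,\mathbf 1_{\{|x+y^2/(4s)|\le C_\kappa\sqrt s\}}+b_s,\qquad\|b_s\|_1\le4K\kappa^2s^{-1/2}.$$
The term $b_s$ contributes at most $C_\alpha\kappa^2$ to $H_t(\alpha)$.

In the convolution of the kernel with the first term, substitute $x'=\zeta-y'^2/(4s)$. The result is at most
$$C_\kappa\tau^{-7/4}s^{-5/2}\int_{|\zeta|\le C_\kappa\sqrt s}\int\frac{dy'}{1+Q(y')^2}\,d\zeta,\qquad Q(y')=\frac1{\sqrt\tau}\Big(x-\zeta+\frac{y'^2}{4s}+\frac{(y-y')^2}{4\tau}\Big).$$
Write $Q=a(y'-y_0)^2+c$, where $a\ge1/(4s\sqrt\tau)$. Then
$$\int\frac{dy'}{1+Q^2}=a^{-1/2}\int_0^\infty\frac{v^{-1/2}\,dv}{1+(v+c)^2}\le(2+\pi)a^{-1/2}\le Cs^{1/2}\tau^{1/4}.$$
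So this convolution is at most $C_\kappa\tau^{-3/2}s^{-3/2}$, uniformly in $(x,y)$. It contributes $O(t^{-3/4})$ to $H_t(\alpha)$.

Thus $\limsup_{t\to\infty}H_t(\alpha)\le C_\alpha\kappa^2$. Since $\kappa$ is arbitrary, (a) follows. ∎

## 7. The trichotomy and the role of localization

**Proof of Theorem 3.** Suppose $(1+|x|)^lg\in X$ with $l\ge1$, and $\int g\,dx\equiv0$. Then $\phi=\int_{-\infty}^xg\,dx'$ satisfies
$$|\phi(x,y)|\le\int_{|x'|\ge|x|}|g(x',y)|\,dx' .$$
Hence $(1+|x|)^{l-1}\phi\in X$ and $\int\phi\,dx=-\int xg\,dx$.

It follows that in cases (i), (ii), (iii), Theorem 2 applies with $j=0,1,2$, respectively. In the first two cases $m=m_j$.

Take $q=2$. In case (ii) the $W$ term has $L^2$ norm $O(t^{-7/8})$ and is negligible. So in the three cases,
$$t^{1/2}E(t)\to\|V_0\|^2,\qquad t^{3/2}E(t)\to\|V_1\|^2,\qquad t^{7/4}E(t)\to\|W\|^2 .$$
Lemma 8 and (17), with $N=E/2$, give the stated constants.

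The $L^\infty$ statements follow from Theorem 2 with $q=\infty$. In case (iii) we use $\|W\|_\infty=\|\Psi'\|_\infty\int N$, which holds because $N\ge0$.

The constants in (i) and (ii) are positive because $m\not\equiv0$. Those in (iii) are positive because $u_0\ne0$, so that $E>0$ near $t=0$ by weak continuity. ∎

Without localization there is no algebraic lower bound.

**Proposition 10.** *For $\beta\ne0$ there are nonzero energy solutions with $\|u(t)\|\le Ce^{-3t/4}$.*

*Proof.* Let $P=P_1$, and fix a small real $g\ne0$ in $L^2$ with $Pg=0$. Put $\Omega_n=(n,n+1)\times\mathbb R^2$ and
$$[u]_4=\sup_{n\ge0}e^{3n/4}\|u\|_{L^4(\Omega_n)},\qquad[F]_2=\sup_{n\ge0}e^{3n/2}\|F\|_{L^2(\Omega_n)}.$$
The multiplier $\partial_xS(-s)P$ has norm at most $e^s$ on $L^2$. So if $[F]_2<\infty$, we may define
$$w=S(\cdot)w_0+D[F],\qquad w_0=g+\int_0^\infty\partial_xS(-s)PF(s)\,ds .$$
Then $Pw(t)=\int_t^\infty\partial_xS(t-s)PF(s)\,ds$, whose norm is at most $C[F]_2e^{-3t/2}$. For $|\xi|\ge1$, the identity in (8) gives $\partial_t|\hat w|^2+\frac32|\hat w|^2\le2|\hat F|^2$. Therefore
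$$\|w(t)\|\le C(\|g\|+[F]_2)e^{-3t/4}.$$
Applying (11) on each $\Omega_n$ gives $[w]_4\le C(\|g\|+[F]_2)$.

Also $[f(u)-f(v)]_2\le K([u]_4+[v]_4)[u-v]_4$. Since $w$ is linear in $(g,F)$, the map $u\mapsto w$ with $F=f(u)$ is a contraction on a small ball. Its fixed point is an energy solution by Lemma 4(b), and it has the stated decay. It is nonzero because $(1-P)u(0)=g$. ∎
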